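\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Commutativity of deformed elliptic Ruijsenaars operators]
{A short proof that the deformed elliptic Ruijsenaars operators commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halln\"as, Langmann, Noumi and Rosengren proved that four infinite families of
deformed elliptic Ruijsenaars operators mutually commute. We give a short proof
whose only input is the Frobenius determinant. When one step size is an integer
multiple of the other, the deformed operators are restrictions of non-deformed
ones to strings of equally spaced points, and these cases determine all others.
The Wronski relation and the algebraic independence of the operators are
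obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

The Ruijsenaars model \cite{r} is a relativistic many-body system governed by
commuting difference operators with elliptic coefficients. It admits a
deformation with two species of particles. This goes back to Chalykh \cite{ch},
and was developed by Sergeev and Veselov \cite{sv} in the trigonometric case and
by Atai, Halln\"as and Langmann \cite{ahl} in the elliptic case. Feigin and
Silantyev \cite{fs} found the higher order trigonometric operators. Their
elliptic counterparts are due to Halln\"as, Langmann, Noumi and Rosengren
\cite{hlnr}. They form four families $H^{(k)}$, $D^{(k)}$, $\hat H^{(k)}$,
$\hat D^{(k)}$, which act on variables $x_1,\dots,x_m$ in steps of $\delta$ and
on variables $y_1,\dots,y_r$ in steps of $\kappa$. The main theorem of
\cite{hlnr} says that all these operators commute.

The proof in \cite{hlnr} expands products of deformed operators in three
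separate computations. The first leads to a specialization of Ruijsenaars'
theta function identity \cite[Thm.~A.2]{r}. The second leads to a limit of an
elliptic hypergeometric transformation related to \cite{lsw}, and the third to
an identity of Noumi and Sano \cite{ns}.

In the proof given here, no product of deformed operators is ever expanded, and
neither Ruijsenaars' identity nor a hypergeometric transformation is needed.
Suppose that $\kappa=-L\delta$ for a positive integer $L$, and replace each
$x_j$ by the string
\[
x_j,\ x_j+\delta,\ \dots,\ x_j+(L-1)\delta .
\]
Shifting the first point of a string by $L\delta$ has the same effect as
shifting the whole string by $\delta$. By two telescoping products, the
non-deformed operators in $mL+r$ variables therefore restrict to the deformed
ones. Relations among the former pass to the latter for $\delta=-\kappa/L$, and
hence for all $\delta$, since these values accumulate at $0$. In the
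non-deformed case, reversing the shifts gives nothing new, and the two remaining
relations are read off from one determinant.

The ingredients have the following sources. Restricting to strings at an
integer ratio of the parameters, and then freeing the parameters, is the method
of Feigin and Silantyev \cite{fs}. They use it in the trigonometric case, by
means of submodules for double affine Hecke algebras; an earlier restriction
construction is in \cite{sv}. Strings also occur in \cite{hlnr}, as
specializations in scalar identities, with lengths that depend on the
coefficient under study. The two identities in Lemma~\ref{sl}, with their
derivation from the Frobenius determinant, are due to Kajihara and Noumi
\cite{kn} and to Noumi and Sano \cite{ns}. The non-deformed Wronski relation is
proved essentially as in \cite{ns}. The accompanying commutation relation is
proved by a discrete form of the argument that makes $Q$-operators commute with
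Ruijsenaars operators \cite{bdkk,rr}. What appears to be new is that restriction
can be checked directly, and simultaneously for the different families, in the
elliptic case, and that Lemma~\ref{sl} then suffices for the whole theorem.

We also recover the Wronski relation and the algebraic independence result of
\cite{hlnr}. The kernel function identities of that paper are a separate matter
and are not treated here.

\section{Main results}

Let $[x]$ be a non-zero odd entire function such that
\[
[x+y][x-y][u+v][u-v]+[x+v][x-v][y+u][y-u]=[x+u][x-u][y+v][y-v].
\]
Up to a factor $Ce^{cx^2}$, it is a Weierstrass sigma function,
$\sin(\pi x/\omega)$ or $x$ \cite{ww}. In particular, its zero at the origin is
simple. The parameters $\delta$ and $\kappa$ are subject only to
\begin{equation}\label{gp}
[n\delta]\neq0,\qquad [n\kappa]\neq 0,\qquad n\in\ZZ_{>0}.
\end{equation}
Put $[x]_k=[x][x+\delta]\dotsm[x+(k-1)\delta]$ and
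$\langle n\rangle=\{1,\dots,n\}$. We write $|z|$ for the sum of the components
of a vector $z$, identify subsets of $\langle n\rangle$ with their indicator
vectors, and let $T_x^{\alpha}$ be the shift $x\mapsto x+\alpha$. A scalar added
to a vector or a set is added to each entry.

Fix $m,r\geq 0$, not both zero. Following \cite{hlnr}, define for $k\geq0$
\[
H_{m,r}^{(k)}(x;y;\delta,\kappa)
=\sum_{\substack{\mu\in\ZZ_{\geq0}^m,\ I\subseteq\langle r\rangle,\\ |\mu|+|I|=k}}
C_{\mu,I}\,T_x^{\delta\mu}T_y^{-\kappa I},
\]
where
\begin{multline}\label{cm}
C_{\mu,I}=(-1)^{|I|}\prod_{1\leq i<j\leq m}\frac{[x_i-x_j+(\mu_i-\mu_j)\delta]}{[x_i-x_j]}
\prod_{i,j=1}^m\frac{[x_i-x_j+\kappa]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}\\
\times\prod_{i\in I,\,j\notin I}\frac{[y_i-y_j-\delta]}{[y_i-y_j]}
\prod_{i=1}^m\Bigg(\prod_{j\in I}\frac{[x_i-y_j-\kappa]}{[x_i-y_j+\mu_i\delta]}
\prod_{j\notin I}\frac{[x_i-y_j-\delta]}{[x_i-y_j+(\mu_i-1)\delta]}\Bigg).
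\end{multline}
The four families are
\begin{align*}
H^{(k)}&=H_{m,r}^{(k)}(x;y;\delta,\kappa), &
\hat H^{(k)}&=H_{m,r}^{(k)}(x-\delta;y+\kappa;-\delta,-\kappa),\\
D^{(k)}&=H_{r,m}^{(k)}(y;x;-\kappa,-\delta), &
\hat D^{(k)}&=H_{r,m}^{(k)}(y+\kappa;x-\delta;\kappa,\delta).
\end{align*}
Our goal is the following result \cite[Thms.~2.1 and 2.3, Cor.~2.7]{hlnr}.

\begin{theorem}\label{main}
The operators $H^{(k)}$, $D^{(k)}$, $\hat H^{(k)}$, $\hat D^{(k)}$,
$k\in\ZZ_{\geq0}$, all commute with each other.
\end{theorem}

We obtain it from three relations. Given the first, the third is the Wronski
relation \cite[Thm.~2.4]{hlnr}.

\begin{theorem}\label{rel}
For $k,l\geq0$ and $K\geq1$,
\begin{subequations}\label{three}
\begin{gather}
H^{(k)}D^{(l)}=D^{(l)}H^{(k)},\label{ra}\\
\hat H^{(k)}D^{(l)}=D^{(l)}\hat H^{(k)},\label{rb}\\
\sum_{k+l=K}[k\delta+l\kappa]\,H^{(k)}D^{(l)}=0.\label{rc}
\end{gather}
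\end{subequations}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{rel}]
The extreme terms in \eqref{rc} are $[K\delta]H^{(K)}$ and $[K\kappa]D^{(K)}$.
By \eqref{gp} and induction on $K$, the $H^{(k)}$ generate the same algebra
$\mathcal A$ as the $D^{(l)}$. By \eqref{ra}, $\mathcal A$ is commutative.
Changing the signs of the parameters and translating the variables, we see that
the $\hat H^{(k)}$ and the $\hat D^{(l)}$ likewise generate one and the same
commutative algebra. By \eqref{rb}, it commutes with $\mathcal A$.
\end{proof}

The same method gives a quick proof of \cite[Thm.~2.2]{hlnr}.

\begin{theorem}\label{ai}
The operators $H^{(1)},\dots,H^{(m+r)}$ are algebraically independent for
generic $\delta$ and $\kappa$.
\end{theorem}

From now on we write $\ep=-\kappa$ and use a more compact form of the
operators. Summing over the same $\mu$ and $I$ as before,
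\begin{equation}\label{hu}
H^{(k)}=(-1)^k\sum_{\mu,I}\,\prod_{u\in U}
\Bigg(\prod_{j=1}^m\frac{[u-x_j-\ep]}{[u-x_j-\mu_j\delta]}
\prod_{j\notin I}\frac{[u-y_j-\delta]}{[u-y_j]}\Bigg)T_x^{\delta\mu}T_y^{\ep I},
\end{equation}
where
\[
U=\{x_i+c\delta:\ 1\leq i\leq m,\ 0\leq c<\mu_i\}\cup\{y_i:\ i\in I\}.
\]
Indeed, the points $u=y_i$ give the factors of \eqref{cm} that involve only $y$,
and the mixed factors with $j\in I$. The points $u=x_i+c\delta$ give, by
telescoping, the mixed factors with $j\notin I$. The factors involving only $x$
agree because $[\delta]_{\mu_i}=(-1)^{\mu_i}[-\mu_i\delta]_{\mu_i}$ and, with
$s=x_i-x_j$,
\[
[s+(\mu_i-\mu_j)\delta]\,[s-\mu_j\delta]_{\mu_i}[-s-\mu_i\delta]_{\mu_j}
=[s]\,[s+\delta]_{\mu_i}[-s+\delta]_{\mu_j},
\]
both sides being $(-1)^{\mu_j}\prod_{c=-\mu_j}^{\mu_i}[s+c\delta]$.
Interchanging $(x,\delta)$ and $(y,\ep)$ gives
\begin{equation}\label{dv}
D^{(k)}=(-1)^k\sum_{\nu,J}\,\prod_{u\in V}
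\Bigg(\prod_{j=1}^r\frac{[u-y_j-\delta]}{[u-y_j-\nu_j\ep]}
\prod_{j\notin J}\frac{[u-x_j-\ep]}{[u-x_j]}\Bigg)T_x^{\delta J}T_y^{\ep\nu},
\end{equation}
where $\nu\in\ZZ_{\geq0}^r$, $J\subseteq\langle m\rangle$, $|\nu|+|J|=k$ and
\[
V=\{y_i+c\ep:\ 1\leq i\leq r,\ 0\leq c<\nu_i\}\cup\{x_i:\ i\in J\}.
\]

An operator identity means that the coefficients of each shift agree. The
denominators in \eqref{three} are products of factors $[n\delta]$ and $[n\ep]$
with $n\neq0$, and of factors $[s-s'+n\delta+n'\ep]$ with $s$, $s'$ distinct
variables. After clearing them, each relation becomes a finite list of equations
\begin{equation}\label{P}
P(x,y,\delta,\ep)=0,\qquad P\text{ entire in all arguments}.
\end{equation}
Hence, a relation that holds for generic parameters holds under \eqref{gp}.

\section{Source identities}

The one result that we quote is Frobenius' determinant evaluation \cite{f},
which is valid for every function $[x]$ as above \cite{kn}. For
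$z,w\in\mathbb C^N$ and $\phi(s)=[\lambda+s]/[s]$, it reads
\begin{equation}\label{frob}
\det_{1\leq i,j\leq N}\big(\phi(z_i-w_j)\big)
=[\lambda]^{N-1}[\lambda+|z|-|w|]\,\Pi(z,w),
\end{equation}
where
\[
\Pi(z,w)=\frac{\prod_{1\leq i<j\leq N}[z_i-z_j][w_j-w_i]}{\prod_{i,j=1}^N[z_i-w_j]}.
\]
For a parameter $a$, let
\[
S_k(z,w)=(-1)^k\sum_{I\subseteq\langle N\rangle,\,|I|=k}\
\prod_{i\in I,\,j\notin I}\frac{[z_i-z_j+a]}{[z_i-z_j]}
\prod_{i\in I,\,j\in\langle N\rangle}\frac{[z_i-w_j]}{[z_i-w_j+a]}.
\]

\begin{lemma}[\cite{kn,ns}]\label{sl}
For $N\geq1$,
\[
S_k(z,w)=S_k(-w,-z),\qquad \sum_{k=0}^N[|z|-|w|+ka]\,S_k(z,w)=0.
\]
\end{lemma}

\begin{proof}
Use linearity in each row, and apply \eqref{frob} at the points $(z+aI,w)$. This
gives
\begin{multline*}
\det_{1\leq i,j\leq N}\big(\phi(z_i-w_j)-t\,\phi(z_i-w_j+a)\big)\\
=[\lambda]^{N-1}\,\Pi(z,w)\sum_{k=0}^N t^k\,[\lambda+|z|-|w|+ka]\,S_k(z,w).
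\end{multline*}
The substitution $(z,w)\mapsto(-w,-z)$ transposes the matrix and preserves
$\Pi(z,w)$ and $|z|-|w|$. This proves the first identity. If $t=1$, every matrix
entry vanishes at $\lambda=0$, so the determinant is $O(\lambda^N)$. Dividing by
$[\lambda]^{N-1}$ and letting $\lambda\to0$ gives the second.
\end{proof}

\section{The non-deformed case}\label{nd}

In this section we prove Theorem \ref{rel} for $m=0$ and $r=N$. In this case we
call the variables $z_1,\dots,z_N$, and write $E^{(k)}$, $\hat E^{(k)}$,
$G^{(k)}$ for $H^{(k)}$, $\hat H^{(k)}$, $D^{(k)}$. Then
\[
E^{(k)}=\sum_{|I|=k}e_I(z)\,T_z^{\ep I},\qquad
G^{(l)}=\sum_{|\nu|=l}g(z,z+\ep\nu)\,T_z^{\ep\nu}
\]
are the Ruijsenaars and the Noumi--Sano operators. By \eqref{hu} and \eqref{dv},
with $w=z+\ep\nu$,
\begin{align*}
e_I(z)&=(-1)^{|I|}\prod_{i\in I,\,j\notin I}\frac{[z_i-z_j-\delta]}{[z_i-z_j]},\\
g(z,w)&=(-1)^{|\nu|}\prod_{i,j=1}^N
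\frac{(z_i-z_j-\delta\,|\,w_i-z_j-\delta)}{(z_i-w_j\,|\,w_i-w_j)},
\end{align*}
where $(s\,|\,s')=[s][s+\ep]\dotsm[s'-\ep]$ for $s'-s\in\ep\ZZ_{\geq0}$.

Let $\delta$ and $\ep$ be generic and put $a=\delta+\ep$. Fix $\nu$ with
$|\nu|=k+l=K$, and let $w=z+\ep\nu$. The coefficients of $T_z^{\ep\nu}$ in
$E^{(k)}G^{(l)}$ and $G^{(l)}E^{(k)}$ are, respectively,
\begin{equation}\label{two}
\sum_I e_I(z)\,g(z+\ep I,w)\qquad\text{and}\qquad
\sum_I g(z,w-\ep I)\,e_I(w-\ep I),
\end{equation}
where $I$ runs over the $k$-element subsets of $\{i:\nu_i>0\}$. Raising $s$ by
$\ep$ divides $(s\,|\,s')$ by $[s]$, and raising $s'$ by $\ep$ multiplies it by
$[s']$. Therefore,
\begin{align*}
\frac{g(z+\ep I,w)}{g(z,w)}&=(-1)^k
\prod_{i\in I,\,j\notin I}\frac{[z_j-z_i-a]}{[z_i-z_j-\delta]}
\prod_{i\in I,\,j\in\langle N\rangle}\frac{[z_i-w_j]}{[w_j-z_i-a]},\\
\frac{g(z,w-\ep I)}{g(z,w)}&=(-1)^k
\prod_{i\in I,\,j\notin I}\frac{[w_i-w_j-\ep]}{[w_j-w_i]}
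\prod_{i\in I,\,j\in\langle N\rangle}\frac{[z_j-w_i]}{[w_i-z_j-a]}.
\end{align*}
In each line, change the sign of the argument in the $k(N-k)+kN$ brackets that
begin with the index $j$. This cancels the factor $(-1)^k$. After multiplication
by $e_I(z)$ and $e_I(w-\ep I)$, respectively, we obtain the terms indexed by $I$
in $S_k(z,w)$ and in $S_k(-w,-z)$. The other terms of these two sums vanish, as
they contain a factor $[z_i-w_i]$ with $\nu_i=0$. Thus, the coefficients
\eqref{two} are
\[
g(z,w)\,S_k(z,w)\qquad\text{and}\qquad g(z,w)\,S_k(-w,-z).
\]
The first identity of Lemma \ref{sl} now gives \eqref{ra}. The second gives
\eqref{rc}, since $|z|-|w|+ka=k\delta+l\kappa$ and $S_k(z,w)=0$ for $k>K$.

Finally, replacing $I$ by its complement shows that
\[
\hat E^{(k)}=(-1)^N E^{(N-k)}\,T_z^{-\ep\langle N\rangle},\qquad 0\leq k\leq N,
\]
while $\hat E^{(k)}=0$ for $k>N$. A common translation of all variables commutes
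with $G^{(l)}$, so \eqref{rb} follows from \eqref{ra}.

\section{Restriction to strings}\label{rs}

Throughout this section we assume \eqref{gp} and that
\[
\ep=L\delta,\qquad L\in\ZZ_{>0},\qquad N=mL+r.
\]
Let $\Omega$ be the set of points $p=(x;y)\in\mathbb C^{m+r}$ such that
$[s-s'+n\delta]\neq0$ for all $n\in\ZZ$ and any two of the coordinates $s$, $s'$.
It is stable under our shifts, and no denominator vanishes on it. Hence,
$H^{(k)}$, $\hat H^{(k)}$ and $D^{(k)}$ act on arbitrary functions on $\Omega$.

Similarly, call an $N$-element set $Z\subseteq\mathbb C$ \emph{regular} if
$[z-z'+n\ep]\neq0$ for all $n\in\ZZ$ and all distinct $z,z'\in Z$. The operators
$E^{(k)}$, $\hat E^{(k)}$ and $G^{(k)}$ are symmetric in their variables, their
shifts preserve regularity, and their denominators do not vanish at regular
sets. So they act on arbitrary functions of a regular set, and there they
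satisfy the relations proved in \S\ref{nd}.

For $p\in\Omega$, let
\[
Z(p)=\{x_j+c\delta:\ 1\leq j\leq m,\ 0\leq c<L\}\cup\{y_1,\dots,y_r\}.
\]
This set is regular, because $c-c'+nL\neq0$ when $0\leq c\neq c'<L$.

\begin{lemma}\label{res}
For every function $f$ on regular sets,
\begin{align*}
(E^{(k)}f)\circ Z&=H^{(k)}(f\circ Z),\\
(G^{(k)}f)\circ Z&=D^{(k)}(f\circ Z),\\
(\hat E^{(k)}f)\circ Z&=\hat H^{(k)}(f\circ Z).
\end{align*}
\end{lemma}

\begin{proof}
At $Z=Z(p)$, the value of $E^{(k)}f$ is the sum, over $k$-element subsets
$U\subseteq Z$, of
\[
(-1)^k\prod_{u\in U}\,\prod_{z\in Z\setminus U}\frac{[u-z-\delta]}{[u-z]}\cdot
f\big((Z\setminus U)\cup(U+\ep)\big).
\]
This term vanishes if $u-\delta\in Z\setminus U$ for some $u\in U$. We may thus
assume that $U$ meets the $j$th string in its first $\mu_j\leq L$ points, so that
$U$ is as in \eqref{hu}. Adding $\ep$ carries these points to the other end of
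the string. Hence, the argument of $f$ is $Z(x+\delta\mu;y+\ep I)$. The product
over the rest of the string telescopes:
\[
\prod_{c=\mu_j}^{L-1}\frac{[u-x_j-(c+1)\delta]}{[u-x_j-c\delta]}
=\frac{[u-x_j-\ep]}{[u-x_j-\mu_j\delta]}.
\]
We obtain precisely the terms of \eqref{hu} with all $\mu_j\leq L$. A term of
\eqref{hu} with $\mu_j>L$ is zero, since then $x_j+\ep\in U$. This proves the
first identity.

Next, $G^{(k)}f$ is the sum, over $\nu\in\ZZ_{\geq0}^Z$ with $|\nu|=k$, of
\[
(-1)^k\prod_{u\in V}\,\prod_{z\in Z}\frac{[u-z-\delta]}{[u-z-\nu_z\ep]}\cdot
f\big(\{z+\nu_z\ep:\ z\in Z\}\big),
\]
where $V=\{z+c\ep:\ z\in Z,\ 0\leq c<\nu_z\}$. This term vanishes if $V$ meets
$Z+\delta$, which contains $x_j+\delta,\dots,x_j+L\delta=x_j+\ep$. We may thus
assume that only the first point of each string moves, and by at most one step.
Let $J=\{j:\nu_{x_j}=1\}$. Then $V$ is as in \eqref{dv}, with $\nu_j=\nu_{y_j}$,
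and the argument of $f$ is $Z(x+\delta J;y+\ep\nu)$. The product over $z$ in the
$j$th string telescopes to $1$ if $j\in J$, and to $[u-x_j-\ep]/[u-x_j]$ if
$j\notin J$. We obtain precisely the terms of \eqref{dv}.

For the third identity, apply the first with parameters $(-\delta,-\ep)$ at the
point $(x-\delta;y-\ep)$. The strings are now $x_j-\delta,\dots,x_j-L\delta$, so
the associated set is $Z(p)-\ep$. The translation by $\ep$ is harmless, since it
commutes with $\hat E^{(k)}$.
\end{proof}

\section{Commutativity}

We can now prove Theorem \ref{rel}. Write one of the relations \eqref{three} as
$R=0$, and let $R_0$ be the same expression in $E^{(k)}$, $\hat E^{(k)}$ and
$G^{(k)}$.

First let the parameters be as in \S\ref{rs}, and let $p\in\Omega$. By
Lemma~\ref{res} and \S\ref{nd},
\[
R(f\circ Z)=(R_0f)\circ Z=0
\]
for every $f$. The coordinates of $p$ are distinct modulo $\delta\ZZ$, so the map
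$Z$ is injective on $p+\delta\ZZ^{m+r}$. Hence, we can choose $f$ so that
$f\circ Z$ equals $1$ at any one point of this lattice and $0$ at the others. It
follows that every coefficient of $R$ vanishes at $p$.

Now let $P$ be one of the entire functions in \eqref{P}. Fix $(x,y,\ep)$ such
that $[q\ep]\neq0$ for all non-zero rational $q$, and $[s-s'+q\ep]\neq0$ for all
rational $q$ and any two of the coordinates $s$, $s'$ of $(x;y)$. The preceding
paragraph applies to $\delta=\ep/L$ for every $L$, so
\[
P(x,y,\ep/L,\ep)=0,\qquad L=1,2,3,\dots.
\]
The zeros of the entire function $\delta\mapsto P(x,y,\delta,\ep)$ thus
accumulate at $0$, and it vanishes identically. Our conditions on $(x,y,\ep)$
exclude only countably many hyperplanes, so $P=0$ by continuity. This proves
Theorem~\ref{rel}, and with it Theorem~\ref{main}.

In particular, the commutativity of the ordinary Ruijsenaars operators has been
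proved rather than assumed. The coefficient of $T_z^{\ep\langle N\rangle}$ in
$E^{(k)}E^{(N-k)}=E^{(N-k)}E^{(k)}$ is Ruijsenaars' identity
\cite[Thm.~A.2]{r}. That identity is therefore also a consequence of the
Frobenius determinant; in \cite[\S3]{hlnr} no such derivation was known.

\section{Algebraic independence}

To prove Theorem \ref{ai}, take $L=1$ in \S\ref{rs}. The strings are then single
points, so for $\kappa=-\delta$ the operator $H^{(k)}$ is simply $E^{(k)}$ in the
$N=m+r$ variables $(x,y)$. For $\alpha\in\ZZ_{\geq0}^N$, let
\[
H^\alpha=(H^{(1)})^{\alpha_1}\dotsm(H^{(N)})^{\alpha_N},\qquad
\bar\alpha=(\alpha_1+\dots+\alpha_N,\ \alpha_2+\dots+\alpha_N,\ \dots,\ \alpha_N).
\]
We index the shifts $T_x^{\delta\mu}T_y^{\ep\nu}$ by $(\mu,\nu)\in\ZZ^N$. All
shifts in $H^\alpha$ have total degree $|\bar\alpha|$, so it suffices to prove
linear independence of the $H^\alpha$ with $|\bar\alpha|=d$, for each $d$.

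When $\kappa=-\delta$, the lexicographically largest shift that occurs in
$H^\alpha$ is $\bar\alpha$. Consider the square matrix, indexed by
$|\bar\alpha|=|\bar\beta|=d$, whose entry $(\alpha,\beta)$ is the coefficient of
the shift $\bar\beta$ in $H^\alpha$. For $\kappa=-\delta$ it is triangular with
non-zero diagonal. As in \cite[\S5]{hlnr}, one special case is enough. The
determinant is a non-zero meromorphic function of $(x,y,\delta,\kappa)$, so it
can vanish identically in $(x,y)$ only for $(\delta,\kappa)$ in a proper analytic
subset. Outside the union of these subsets over $d$, the operators $H^\alpha$
are linearly independent. This proves Theorem~\ref{ai}.

\begin{thebibliography}{99}

\bibitem{ahl} F.\ Atai, M.\ Halln\"as and E.\ Langmann,
\emph{Source identities and kernel functions for deformed (quantum) Ruijsenaars
models}, Lett.\ Math.\ Phys.\ 104 (2014), 811--835.

\bibitem{bdkk} N.\ Belousov, S.\ Derkachov, S.\ Kharchev and S.\ Khoroshkin,
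\emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of
$Q$-operators}, arXiv:2303.06383.

\bibitem{ch} O.\ Chalykh,
\emph{Bispectrality for the quantum Ruijsenaars model and its integrable
deformation}, J.\ Math.\ Phys.\ 41 (2000), 5139--5167.

\bibitem{fs} M.\ Feigin and A.\ Silantyev,
\emph{Generalized Macdonald--Ruijsenaars systems}, Adv.\ Math.\ 250 (2014),
144--192; arXiv:1102.3903.

\bibitem{f} G.\ Frobenius,
\emph{\"Uber die elliptischen Functionen zweiter Art}, J.\ Reine Angew.\ Math.\
93 (1882), 53--68.

\bibitem{hlnr} M.\ Halln\"as, E.\ Langmann, M.\ Noumi and H.\ Rosengren,
\emph{Higher order deformed elliptic Ruijsenaars operators}, Comm.\ Math.\
Phys.\ 392 (2022), 659--689; arXiv:2105.02536.

\bibitem{kn} Y.\ Kajihara and M.\ Noumi,
\emph{Multiple elliptic hypergeometric series. An approach from the Cauchy
determinant}, Indag.\ Math.\ 14 (2003), 395--421.

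\bibitem{lsw} R.\ Langer, M.\ J.\ Schlosser and S.\ O.\ Warnaar,
\emph{Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald
polynomial conjecture}, SIGMA 5 (2009), 055.

\bibitem{ns} M.\ Noumi and A.\ Sano,
\emph{An infinite family of higher-order difference operators that commute with
Ruijsenaars operators of type $A$}, Lett.\ Math.\ Phys.\ 111 (2021), 91;
arXiv:2012.03135.

\bibitem{rr} E.\ Rains and H.\ Rosengren,
\emph{$Q$-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem{r} S.\ N.\ M.\ Ruijsenaars,
\emph{Complete integrability of relativistic Calogero--Moser systems and
elliptic function identities}, Comm.\ Math.\ Phys.\ 110 (1987), 191--213.

\bibitem{sv} A.\ N.\ Sergeev and A.\ P.\ Veselov,
\emph{Deformed Macdonald--Ruijsenaars operators and super Macdonald
polynomials}, Comm.\ Math.\ Phys.\ 288 (2009), 653--675.

\bibitem{ww} E.\ T.\ Whittaker and G.\ N.\ Watson,
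\emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
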